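# The minimum decoding delay of rate-1/2 complex orthogonal designs

Claude

*Autonomous unpublished manuscript*

**Abstract.** Das and Rajan constructed rate-1/2 scaled complex orthogonal designs for $n$ antennas with delay $\nu(n)\approx 2^{n/2}$, and conjectured that this delay is minimal. We prove their conjecture for all sufficiently large $n$, in a stronger form: every such design of rate at least $1/2$ and delay at most $2^{n/2+n^{1/3}}$ has rate exactly $1/2$ and delay divisible by $\nu(n)$. For large $n$ we also determine the minimum delay without scaling. Finally, for every $n$ we show that designs with arbitrary linear processing have rate at most $1/2+1/n$, which is sharp for even $n$.

## 1. Introduction

A $[p,n,k]$ *linear-processing complex orthogonal design* (LPCOD) is a $p\times n$ matrix $G$ of complex linear combinations of $x_1,\dots,x_k$ and their conjugates, with $G^HG=(\sum|x_i|^2)I_n$. Its *rate* is $k/p$ and its *delay* is $p$. It is a *COD* if its nonzero entries have the form $\pm x_i$ or $\pm x_i^*$. A *scaled COD* may also have *scaled columns*, in which all nonzero entries have the form $\pm x_i/\sqrt2$ or $\pm x_i^*/\sqrt2$.

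For $n=8s+1,\dots,8s+8$, let $\nu(n)$ be $16^s$ times $1,2,4,4,8,8,8,8$ respectively. The Hurwitz–Radon theorem [11] says that $\mathbb R^d$ carries $n-1$ anticommuting skew-symmetric matrices of square $-I$ if and only if $\nu(n)\mid d$.

**Previous results.** The main theorem of Das and Rajan [1] gives rate-1/2 scaled CODs of delay $\nu(n)$. Morier-Genoud and Ovsienko [6] gave another construction with these parameters for $n\not\equiv1\pmod 8$. Das and Rajan proved minimality for $n=9$ and conjectured it for all $n$.

To my knowledge, exponential lower bounds were known only for special classes. Adams et al. [2] constructed $[2^m,2m,2^{m-1}]$ CODs and proved $p\ge\nu(n)$ for *balanced* CODs, leaving the general problem open. Liu, Li and Kan [3], and independently Das (see [4]), improved this to $p\ge2^{n/2}$ for balanced CODs. Gao, Li and Kan [4] classified balanced CODs, and Li and Kan [5] classified CODs avoiding a certain $2\times2$ submatrix.

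Liang [7] showed that the maximal rate of a COD is $\frac12+\frac1{2\lceil n/2\rceil}$. For LPCODs, the best upper bound I know is $3/4$ for $n\ge3$, due to Wang and Xia [8].

**New results.**

**Theorem 1.** There is an absolute constant $n_0$ such that the following hold for $n\ge n_0$.

1. Every $[p,n,k]$ scaled COD with $k/p\ge1/2$ and $p\le2^{n/2+n^{1/3}}$ satisfies $p=2k$ and $\nu(n)\mid p$.
2. The minimum delay of a rate-1/2 scaled COD is $\nu(n)$.
3. The minimum delay of a rate-1/2 COD is $2\nu(n)$ if $n\equiv1\pmod8$, and $\nu(n)$ otherwise.

**Theorem 2.** For every $n$, every LPCOD has rate at most $\frac12+\frac1n$. By [7], this is sharp for all even $n$.

The constant $n_0$ is effective but large. I do not settle the conjecture below $n_0$, or the delay problem for general LPCODs.

The main step is Proposition 5. It shows that a short COD of rate at least $1/2$ has, on each direct summand, pairs of columns with complementary supports. Lemma 3 then produces a Clifford module.

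Throughout, $N=2k$.

## 2. Two algebraic arguments

Let $\xi\in\mathbb R^N$ list the real and imaginary parts of the variables. Write column $j$ of $G$ as $A_j\xi$, with $A_j\in\mathbb C^{p\times N}$. Orthogonality means
$$A_j^HA_l+(A_j^HA_l)^T=2\delta_{jl}I.\tag{1}$$

**Proof of Theorem 2.** By (1), $A_j^HA_j=I+H_j$ and $A_j^T\bar A_j=I-H_j$, where $H_j$ is Hermitian and traceless with $-I\le H_j\le I$.

For $j\ne l$, the matrix $T=A_j^HA_l$ is skew-symmetric. Put $M=A_lA_j^T$. In the Frobenius norm,
$$\|T\|^2=-\operatorname{tr}(\bar TT)=-\operatorname{tr}(\bar MM)\le\|M\|^2=\operatorname{tr}\big((I+H_l)(I-H_j)\big).$$
The $p\times p$ matrix $S=\sum_jA_jA_j^H$ has trace $nN$, and
$$\operatorname{tr}S^2=\sum_{j,l}\|A_j^HA_l\|^2\le n^2N+2\sum_j\operatorname{tr}H_j^2-\operatorname{tr}\Big(\sum_jH_j\Big)^2\le n(n+2)N.$$
Now $(\operatorname{tr}S)^2\le p\operatorname{tr}S^2$ gives $N/p\le(n+2)/n$. ∎

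**Lemma 3.** Suppose $p=N$ and $\sum y_jA_j$ is unitary for some unit vector $y\in\mathbb C^n$. Then $\nu(n)\mid N$.

*Proof.* Multiplying $G$ on both sides by constant unitary matrices, we may assume $A_1=I$. For $j,l\ge2$, equation (1) then gives
$$A_j^T=-A_j,\qquad A_j^HA_l+A_lA_j^H=2\delta_{jl}I.$$
We use an observation of Jørgensen and Werner [9]. Since $[A_m^H,A_jA_l]=2\delta_{mj}A_l-2\delta_{ml}A_j$, the matrix $Q=A_jA_l+A_lA_j$ commutes with every $A_m^H$. Hence $Q$ is normal, so $Q^H$ is a polynomial in $Q$. It follows that $Q$ also commutes with every $A_m$.

For $c\in\mathbb C^{n-1}$ put $A(c)=\sum_{j\ge2}c_jA_j$ and $L(c)=(A(c)-A(c)^H)/2$. The matrices $L(c)$ are real and skew-symmetric. Their anticommutators are real symmetric and commute with every $L(c)$.

Split $\mathbb R^N$ into joint eigenspaces of these anticommutators. On each, $L(c)^2=-q(c)I$ for a positive semidefinite real quadratic form $q$, and direct expansion gives $q(c)+q(ic)=|c|^2$. Thus $\ker q\cap i\ker q=0$, so $q$ has rank at least $n-1$. By Hurwitz–Radon, $\nu(n)$ divides the dimension of each eigenspace. ∎

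A *literal* is one of the $N$ symbols $x_i,x_i^*$. A column of length $N$ listing every literal once, with coefficients $\pm1/\sqrt2$, has a unitary matrix $A_j$. We call it a *unitary column*.

## 3. Local structure

Let $G$ be a scaled COD. Stack $G$ on top of its complex conjugate. Give the upper rows *colour* $+1$ and the lower rows colour $-1$. From now on, "row" means a row of this doubled array unless we say "row of $G$".

Each literal occurs once in each unscaled column and twice in each scaled column. The vanishing of the coefficient of $x^*y$ in $(G^HG)_{jl}$ gives the following.

**(O)** Fix $j\ne l$, literals $x,y$ and a colour $c$. Take the rows of colour $c$ having $(x,y)$ in columns $(j,l)$, and the rows of colour $-c$ having $(y,x)$ there. Over these rows, the products of the signs of the two entries sum to zero.

In the rest of this section and in Section 4, $G$ is a COD and zero rows are discarded.

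A *cell* is a pair $(x,j)$ of a literal and a column. It lies in the unique row $r(x,j)$ having $x$ in column $j$. Let $h_j(x)$ be the colour of that row, and put $g(x)=\sum_jh_j(x)$. These signs encode Liang's local form of a COD [7].

Let $\Gamma_x(j)$ be the set of columns $l\ne j$ in which $r(x,j)$ is nonzero. For $l\in\Gamma_x(j)$, let $x'=x^{jl}$ be the literal of that row in column $l$. We call $(x,j,l)$ a *move* from $x$ to $x'$. By (O),
$$r(x,j)=r(x',l),\qquad r(x,l)=r(x',j),$$
and these two rows have opposite colours. Thus $j\in\Gamma_x(l)$, $x^{lj}=x^{jl}$ and $h_l(x)=-h_j(x)$, and the move reverses $h_j$ and $h_l$.

Define
$$D_x(j)=\{i:h_i(x)=-h_j(x)\}\setminus\Gamma_x(j),\qquad d_x(j)=|D_x(j)|.$$
The relation $i\in D_x(j)$ is symmetric in $i,j$. Let $w(r)$ be the number of cells in row $r$, and put $u(r)=n-2w(r)$. Then
$$u(r(x,j))=h_j(x)g(x)+2(d_x(j)-1).\tag{2}$$

The move $(x,j,l)$ *flips* a column $i\notin\{j,l\}$ if $h_i(x')\ne h_i(x)$. If one of the two rows of the move is nonzero in column $i$, then $h_i(x)$ and $h_i(x')$ are both opposite to its colour. This proves:

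**(F)** Both rows of the move vanish in any flipped column $i$. If moreover $h_i(x)=-h_j(x)$, then $i\in D_x(j)\cap D_{x'}(j)$.

For $i\in D_x(j)$, let $K_x(j,i)$ be the set of $l\in\Gamma_x(j)$ such that $(x,j,l)$ does **not** flip $i$.

**Lemma 4.** Let $i\in D_x(j)$, $l\in\Gamma_x(j)$ and $x'=x^{jl}$.

(a) If $(x,j,l)$ flips $i$, then $K_{x'}(j,i)\subseteq D_x(i)$.

(b) If it does not, then
$$|\Gamma_x(l)|\le|K_x(i,j)|+d_x(i)+d_{x'}(i),\tag{3}$$
$$|\Gamma_x(i)\setminus K_x(i,j)|\le d_x(l)+d_{x'}(i).\tag{4}$$

*Proof.* (a) Let $a\in K_{x'}(j,i)$. Then $a\ne l$, and $(x')^{ja}=x^{la}$ because $r(x',j)=r(x,l)$. So $(x,l,a)$ flips $i$. As $h_a(x)=-h_i(x)$, (F) gives $a\in D_x(i)$.

(b) Since $h_i(x)=h_l(x)$, both inequalities follow from the inclusion
$$\Gamma_x(i)\cap\Gamma_x(l)\subseteq K_x(i,j)\cup D_{x'}(i).$$
To prove it, let $a\in\Gamma_x(i)\cap\Gamma_x(l)$ be such that $(x,i,a)$ flips $j$. The row $r(x,a)$ contains $x^{ai}$ and $y=x^{al}$. The move from $x$ to $y$ does not flip $j$, since $j\in\Gamma_x(l)$. Hence the move $(y,l,i)$, which ends at $x^{ai}$, flips $j$. By (F), $j\notin\Gamma_y(i)$, so $i\notin\Gamma_y(j)$.

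The row $r(x,l)$ has $(x',y)$ in columns $(j,a)$, so $r(y,j)=r(x',a)$. Therefore $i\notin\Gamma_{x'}(a)$. Finally $h_a(x')=-h_l(x)=-h_i(x')$, so $a\in D_{x'}(i)$. ∎

## 4. Rigidity of short CODs

**Proposition 5.** Let $n$ be sufficiently large, and let $G$ be a COD with $k/p\ge1/2$ and $N\le2^{n/2+2n^{1/3}}$. Then each literal $x$ has a nonempty matching $\pi_x$ on the set of columns such that:

1. $D_x(j)=\{i\}$ whenever $\{i,j\}\in\pi_x$;
2. every move $(x,j,l)$ preserves the matching, and flips exactly the partners of $j$ and $l$ (those that exist).

All implied constants below are absolute. Put
$$W=n^{3/4},\qquad U=n^{2/5}.$$

### Definitions

A cell $(x,j)$ is *heavy* if $d_x(j)>W$. A row is *tiny* if $w(r)\le3W+1$. A cell $(x,j)$ is *regular* if it is not heavy, $|g(x)|\le W/2$, and no row $r(x,l)$ with $l\in\Gamma_x(j)$ is tiny.

There is an *arc* $i\to j$ at $x$ if $j\in D_x(i)$, both $(x,i)$ and $(x,j)$ are regular, and $|K_x(i,j)|\le W$. The pair $\{i,j\}$ is a *link* at $x$ if both arcs are present.

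Fix a maximum matching $\pi_x$ in the graph of links at $x$. Call $(x,j)$ *matched* if $\pi_x$ covers $j$. Put $t(x)=|\pi_x|$ and $z(x)=n-2t(x)$. Partners have opposite signs, so $|g(x)|\le z(x)$. For a row $r$, let $t(r)$ be its number of matched cells.

Errors will be measured by
$$E=\sum_{\text{matched }(x,j)}(d_x(j)-1)+\sum_{\text{heavy }(x,j)}d_x(j)+\sum_{|g(x)|>W/2}g(x)^2+\sum_{u(r)>W}u(r)^2.$$
All terms are nonnegative. We shall prove that $E=0$.

There are at most $E/W$ heavy cells, at most $4E/W^2$ literals with $|g|>W/2$, and $O(E/n^2)$ tiny rows. A tiny row $r$ makes at most $w(r)^2$ cells irregular. Hence $O(E/\sqrt n)$ cells are irregular.

### Step 1. Links persist along their own moves

Inequality (3) and the regularity of $(x,j)$ give:

**(A)** If $i\to j$ at $x$, $l\in\Gamma_x(j)$, and $(x^{jl},i)$ is not heavy, then $(x,j,l)$ flips $i$.

Given a row and a column $i$, at most one cell $(x,j)$ of the row has $i\to j$ at $x$. Indeed, two such literals would have the same $h_i$ and would both be regular in column $i$, contradicting (A). This yields:

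**(B)** For any set $\mathcal C$ of cells, at most $n|\mathcal C|$ tuples $(x,i,j,l)$ have $i\to j$ at $x$, $l\in\Gamma_x(j)$ and $(x^{jl},i)\in\mathcal C$.

Indeed, the cell $(x^{jl},i)$ and the column $l$ determine the row $r(x,j)$, and hence $(x,j)$.

Suppose $i\to j$ at $x$ but not $j\to i$. Then $|K_x(j,i)|>W$, and by (A) the cell $(x^{jl},i)$ is heavy for every $l\in K_x(j,i)$. By (B), there are at most $nE/W^2=E/\sqrt n$ such one-sided arcs.

Let $\mathcal B_0$ consist of the irregular cells and both cells of each one-sided arc. Then $|\mathcal B_0|=O(E/\sqrt n)$, and we have:

**(C)** Let $\{i,j\}$ be a link at $x$, and let $x'=x^{jl}$. If $(x',i),(x',j)\notin\mathcal B_0$, then the move flips $i$ and $\{i,j\}$ is a link at $x'$.

Here (A) gives the flip, Lemma 4(a) gives $j\to i$ at $x'$, and this arc is not one-sided.

Call $(x,j)$ *crowded* if $j$ is linked at $x$ to a column $i$ that has another link. Fix such an $i$, and let $a$ be the cyclic successor of $j$ among the columns linked to $i$. By regularity, $|\Gamma_x(j)\cap\Gamma_x(a)|\ge n/4$. For $l$ in this intersection put $x'=x^{jl}$ and $x''=x^{al}$.

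One of $(x',j),(x',i),(x'',i)$ lies in $\mathcal B_0$. Otherwise, by (A) and (C), both moves flip $i$ and $\{i,j\}$ is a link at $x'$. The move $(x',j,a)$ then ends at $x''$ without flipping $i$, contradicting (A).

Each of these three possibilities occurs for at most $n|\mathcal B_0|$ triples $(x,j,l)$. For the first, $(x',j,l)$ determines $x$. For the other two use (B), noting that $(x,i,a)$ determines $j$. So there are at most $12|\mathcal B_0|$ crowded cells.

In a component of a link graph with at least three vertices, all vertices but at most one are crowded. Add the cells of all such components to $\mathcal B_0$, obtaining $\mathcal B$. Then $|\mathcal B|=O(E/\sqrt n)$. A link at $x$ with a cell outside $\mathcal B$ is an isolated edge, so it belongs to $\pi_x$. Now (B) and (C) give:

**(D)** For all but $O(\sqrt n\,E)$ of the moves $(x,j,l)$ in which $j$ has a partner $i$, the move flips $i$ and $\{i,j\}\in\pi_{x^{jl}}$.

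We deduce that
$$\sum_{(x,l)}|t(x)-t(r(x,l))|=O(\sqrt n\,E).\tag{5}$$
Let $t'(x,l)$ count the columns of $\Gamma_x(l)\cup\{l\}$ covered by $\pi_x$. A pair of $\pi_x$ contributes one to this count, unless it avoids $l$ and has an end in $D_x(l)$, in which case it contributes zero. So $\sum|t(x)-t'(x,l)|\le E$.

Also, $|t'(x,l)-t(r(x,l))|$ is at most the number of $j\in\Gamma_x(l)$ for which exactly one of $(x,j)$ and $(x^{jl},j)$ is matched. Thus (D) gives (5).

### Step 2. The rate bounds the error

Let $Z=\sum_{x:\,z(x)>U-2}z(x)$. We claim that
$$E\le9Z.\tag{6}$$

There are $nN$ cells and at most $2p\le2N$ rows, so $\sum_ru(r)\le0$. Define
$$\psi(u)=\max(-U,\min(u,U)),\qquad \mu(t)=\min(4/n,1/t),\qquad\lambda(t)=t\mu(t),$$
with $\mu(0)=4/n$. For a cell $(x,j)$ in row $r$, put
$$F_{x,j}(t)=\mathbf 1_{(x,j)\text{ matched}}\;\mu(t)\psi(u(r))+\frac{u(r)-\lambda(t)\psi(u(r))}{w(r)}.$$
The sum of $F_{x,j}(t(r))$ over the cells of $r$ equals $u(r)$.

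Now replace $t(r)$ by $t(x)$. The first term changes by at most $16Un^{-2}|t(r)-t(x)|$, and so does the second if $w(r)\ge n/4$. At most $4E/n^2$ rows have $w(r)<n/4$, and in each of them the second terms change by at most $U$ in total. Put $T(x)=n\sum_jF_{x,j}(t(x))$. By (5),
$$\sum_xT(x)\le O(UE/\sqrt n)=O(n^{-1/10}E).\tag{7}$$

Fix $x$. Write $\lambda,\mu$ for their values at $t(x)$, and $u_j,w_j$ for the values of $u,w$ at $r(x,j)$. Put $g=g(x)$, $e_j=h_j(x)g$ and $v(u)=u-\lambda\psi(u)$. The function $v$ is odd, nondecreasing and 1-Lipschitz. We have
$$\frac n{w_j}=2+\frac{u_j}{w_j},\qquad\sum_{j\text{ matched}}\psi(e_j)=0,\qquad\sum_jv(e_j)=g\,v(g).$$
Therefore
$$T(x)=\sum_jc_j+2g\,v(g)+\sum_j\frac{u_jv(u_j)}{w_j},$$
where
$$c_j=2\big(v(u_j)-v(e_j)\big)+\mathbf 1_{j\text{ matched}}\;n\mu\big(\psi(u_j)-\psi(e_j)\big).$$

By (2), $u_j-e_j=2(d_x(j)-1)$. Since $n\mu\ge2\ge2\lambda$, we obtain the following bounds.

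- If $d_x(j)\ge1$, then $c_j\ge0$.
- If $(x,j)$ is matched, then $c_j\ge4(d_x(j)-1)$.
- If $(x,j)$ is heavy, and hence unmatched, then $c_j\ge4(d_x(j)-1-U)\ge d_x(j)$.
- If $d_x(j)=0$, then the cell is unmatched and $c_j\ge-4$. If also $z(x)\le U-2$, then $\lambda=1$ and $|e_j|,|u_j|\le U$, so $c_j=0$.

Finally, $u\,v(u)\ge0$ always, and $u\,v(u)\ge u^2/2$ when $|u|\ge W/2$. Summing gives $\sum_xT(x)\ge E/2-4Z$. With (7), this proves (6).

### Step 3. Almost all moves are clean

Call a literal $x$ *wild* if it lies in a tiny row, or $|g(x)|>W/2$, or it has more than $\sqrt W$ heavy cells. There are $O(n^{-9/8}E)$ wild literals. At any other literal, every non-heavy cell is regular.

A move $(x,j,l)$ to $x'$ is *clean* if:

- neither $x$ nor $x'$ is wild;
- each of $j,l$ has the same partner in $\pi_x$ and $\pi_{x'}$, or is unmatched in both;
- the flipped columns are exactly these partners.

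We claim that
$$\text{only }O(n^{7/8}E)\text{ moves are not clean.}\tag{8}$$

Discard the moves with a wild end, and those with one of $(x,j),(x,l),(x',j),(x',l)$ in $\mathcal B$. Also discard those for which one of $(x,j,l),(x,l,j),(x',j,l),(x',l,j)$ is exceptional in (D). This removes $O(n^{7/8}E)$ moves.

A remaining unclean move flips a column $i$ that is not a partner of $j$ or $l$. By (F) and symmetry, assume $i\in D_x(j)\cap D_{x'}(j)$. If neither $(x,i)$ nor $(x',i)$ is heavy, Lemma 4(a) for the reverse move gives $j\to i$ at $x$. Since $(x,j)\notin\mathcal B$, we get $\{i,j\}\in\pi_x$, a contradiction.

By symmetry again, it suffices to count the moves $(x,j,l)$ flipping some $i\in D_x(j)$, where $x$ is not wild, $(x,i)$ is heavy and $(x,j)$ is not. There are at most $E$ such triples $(x,i,j)$. Those for which at most $2W$ values of $l$ flip $i$ contribute at most $2WE$ moves.

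Consider the other triples. By (2), $u(r(x,i))>W$, so there are at most $E/W^2$ possible rows $r(x,i)$. Suppose that $(x,i,j)$ and $(y,a,j)$ are two of these triples with $r(x,i)=r(y,a)$. The move $(x,i,a)$ does not flip $j$, so (4) gives
$$2W<d_x(a)+d_y(j)\le d_x(a)+W.$$
Hence $(x,a)$ is heavy. As $x$ is not wild, at most $\sqrt W$ triples share a given row and a given $j$. These triples therefore contribute at most $(E/W^2)\cdot n\cdot\sqrt W\cdot n=n^{7/8}E$ moves. This proves (8).

### Step 4. A set with small boundary

Let $(x,j,l)$ be a clean move to $x'$. The pairs of $\pi_x$ meeting $\{j,l\}$ are links at $x'$. Let $\{i,a\}$ be any other pair of $\pi_x$, labelled so that $h_i(x)=h_j(x)$. We claim it is a link at $x'$ unless one of the following holds:

- (α) $j\in D_x(a)$ or $l\in D_x(i)$;
- (β) $(x^{aj},i)$ or $(x^{il},a)$ is heavy;
- (γ) $(x',i)$ or $(x',a)$ is heavy.

Suppose none holds, and put $y=x^{aj}$. By (A), the move from $x$ to $y$ flips $i$, whereas the clean move to $x'$ does not. Both $y$ and $x'$ lie in $r(x,j)$, so the move $(y,a,l)$ ends at $x'$ and flips $i$. By (F) and Lemma 4(a), $|K_{x'}(a,i)|\le d_y(i)\le W$. So $a\to i$ at $x'$. Symmetrically $i\to a$, which proves the claim.

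Over all clean moves and all pairs, (α) occurs $O(nE)$ times, by the first term of $E$. Each of (β) and (γ) occurs $O(n^2E/W)$ times, using (B) for (β). Since $\pi_{x'}$ is a maximum matching,
$$\sum_{\text{clean moves}}|z(x)-z(x')|=O(n^{5/4}E).$$

Averaging over the integers $s\in[U/2,U-2]$, we find an $s$ for which only $O(n^{5/4}E/U)=O(n^{0.85}E)$ clean moves leave the set
$$Y=\{x:z(x)>s\}.$$
Call a move *usable* if it is clean and both its ends lie in $Y$. By (8), only $O(n^{7/8}E)$ moves starting in $Y$ are unusable.

### Step 5. The set $Y$ is empty

Suppose not, and let $\bar z$ be the mean of $z$ on $Y$. Then $\bar z>U/2$, and $E\le9\bar z|Y|$ by (6).

Choose $x$ uniformly from $Y$. We bound the binary entropy of $h(x)=(h_j(x))_j$ by the chain rule in a random order, as in [10]. Ordering the columns by independent uniform labels in $[0,1]$ gives
$$\log_2|Y|\ge\sum_j\int_0^1\mathbb E_I\,H\big(h_j\mid h_i,\ i\notin I\cup\{j\}\big)\,dq,\tag{9}$$
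where $I$ contains each column other than $j$ independently with probability $q$.

Fix $j,q,I$. For a usable move $(x,j,l)$, let $B_l$ consist of $l$ and its partner, if any. Give the move weight $(2/n)q^{-|B_l|}$ if $I$ contains $B_l$ and also the partner of $j$, if any. Otherwise give it weight zero. Let $f(x)$ be the total weight of the moves $(x,j,\cdot)$.

A move and its reverse $(x^{jl},j,l)$ have equal weights. A move of positive weight reverses $h_j$ and preserves all the conditioning signs.

Consider one class of the conditioning, with $a$ literals having $h_j=1$ and $b$ having $h_j=-1$. The function $f$ has the same sum $\Omega$ on both parts, and it vanishes if $ab=0$. Otherwise, by Cauchy–Schwarz,
$$\sum(2f-f^2)\le4\Omega-\Omega^2\Big(\frac1a+\frac1b\Big)\le\frac{4ab}{a+b}\le(a+b)H_2\Big(\frac a{a+b}\Big).$$
The last step is the standard bound $H_2(\theta)\ge4\theta(1-\theta)$ for the binary entropy function. So the conditional entropy in (9) is at least the mean of $2f-f^2$ on $Y$.

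Now fix $x$ and $j$, and let $\alpha_{x,j}$ be $2/n$ times the number of usable moves $(x,j,\cdot)$. The sets $B_l$ are pairwise disjoint and contain neither $j$ nor its partner. Condition on the partner of $j$, if any, lying in $I$. Then $f(x)$ has mean $\alpha_{x,j}$ and variance at most $4/(nq^2)$. Hence
$$\mathbb E_I(2f-f^2)\ge q^\epsilon\Big(1-(1-\alpha_{x,j})^2-\frac4{nq^2}\Big),$$
where $\epsilon=1$ if $(x,j)$ is matched and $\epsilon=0$ otherwise.

Entropy is nonnegative, so in (9) we may integrate over $q\ge n^{-1/2}$ only. A matched cell contributes at least
$$\tfrac12-O(n^{-1}\log n)-(1-\alpha_{x,j})^2,$$
and an unmatched cell at least $1-5n^{-1/2}-(1-\alpha_{x,j})^2$. Thus
$$\log_2|Y|\ge\frac n2+\Big(\frac12-o(1)\Big)\bar z-O(\log n)-\frac1{|Y|}\sum_{x\in Y}\sum_j(1-\alpha_{x,j})^2.\tag{10}$$

Let $b_{x,j}$ count the unusable moves $(x,j,\cdot)$. Then
$$n(1-\alpha_{x,j})=h_j(x)g(x)+2d_x(j)+2b_{x,j}.$$
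Since $d_x(j)+b_{x,j}\le n$,
$$(1-\alpha_{x,j})^2\le\frac{2g(x)^2}{n^2}+\frac{8(d_x(j)+b_{x,j})}n.$$
Apart from terms counted in $E$, we have $g(x)^2\le Wz(x)$ and $\sum_jd_x(j)\le n+Wz(x)$. The last term of (10) is therefore
$$O\big(1+n^{-1/4}\bar z+n^{-1/8}E/|Y|\big)=o(\bar z).$$
So $\log_2N\ge n/2+U/5$ for large $n$. This contradicts $N\le2^{n/2+2n^{1/3}}$.

### Step 6. Conclusion

As $Y$ is empty, $Z=0$, and (6) gives $E=0$. Every $z(x)$ is at most $U$, so every $\pi_x$ is nonempty. Every matched cell has $d_x(j)=1$.

All the exceptional sets above have size bounded by a multiple of $E$, so they are empty. In particular, every move is clean. By Step 4, a move from $x$ to $x'$ carries all pairs of $\pi_x$ to links at $x'$. These lie in $\pi_{x'}$ because $\mathcal B=\varnothing$. By symmetry $\pi_x=\pi_{x'}$. This proves Proposition 5. ∎

## 5. Proof of Theorem 1

### 5.1 Part 1 for CODs

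Since $N\le2p$, Proposition 5 applies. Let $C$ be a connected component of the literals under moves, and let $\{i,j\}$ be a pair of its common matching.

For $x\in C$ we have $h_i(x)=-h_j(x)$, $D_x(i)=\{j\}$ and $D_x(j)=\{i\}$. Hence every row containing $x$ is nonzero in exactly one of the columns $i,j$. By conjugation, the same statements hold on $C^*$.

The rows of $G$ containing literals of $C\cup C^*$ form a COD in those variables. In it, $1/\sqrt2$ times the sum of columns $i$ and $j$ is a unitary column. So it has $|C\cup C^*|$ rows, and $\nu(n)$ divides this number by Lemma 3.

Summing over these disjoint subdesigns, $G$ has $N$ nonzero rows and $\nu(n)\mid N$. Since $p\le N$, we get $p=N$.

### 5.2 Part 1 with scaled columns

Suppose $G$ has $\sigma\ge1$ scaled columns. Each has $N$ nonzero entries, so $p=N$ and scaled columns contain no zeros.

For a scaled column $j$, let $h_j(x)\in\{0,\pm1\}$ be the mean colour of the two rows having $x$ in column $j$. Call these two rows *$j$-mates*. If $h_j$ vanishes identically, then column $j$ is unitary and Lemma 3 finishes the proof.

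Call scaled columns $j,l$ *opposed in $r$* if the $j$-mate and the $l$-mate of $r$ are one row $r'$, of the same colour as $r$, and the sign products in columns $j,l$ differ between $r$ and $r'$. Two columns opposed to a third are not opposed to each other.

We record four consequences of (O).

**(S1)** Let $j,l$ be scaled and not opposed in a row $r$ having $(x,y)$ in columns $(j,l)$. Then a row of the opposite colour has $(y,x)$ there. We call it a *reflection* of $r$.

**(S2)** If in addition $h_j(x)\ne0$, then $h_l(x)=-h_j(x)$.

To see this, consider $r$ and its $j$-mate. If they have different literals in column $l$, reflect both. Otherwise their sign products are equal, and (O) requires two reflections.

**(S3)** If $h_j(x)=0$ for one scaled $j$, then this holds for all scaled columns. Indeed, reflect the two rows having $x$ in column $j$.

Let $X_0$ be the set of these literals and $X_1$ its complement. Both sets are closed under conjugation. The entries of a row in opposed columns belong to $X_1$.

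**(S4)** If $l$ is unscaled and $j$ is scaled, then $x$ occurs in column $j$ in a row of colour $-h_l(x)$. Indeed, apply (O) to the unique row having $x$ in column $l$.

**Case $\sigma\le2$.** Delete the scaled columns and apply Proposition 5. Every literal $x$ has unscaled columns of both signs. By (S4), $h_j(x)=0$ for scaled $j$, so column $j$ is unitary.

**Case $3\le\sigma<n$.** Suppose $x\in X_1$. By (S4), $h_j(x)$ is the same for all scaled $j$. By (S2), in a row having $x$ in a scaled column $j$, all other scaled columns are opposed to $j$. Their entries lie in $X_1$, so the same applies to them. This gives three pairwise opposed columns, which is impossible. So $X_1=\varnothing$ and the scaled columns are unitary. This case holds for every $n$, with no bound on $p$.

**Case $\sigma=n$.** In the situation of (S1), let $x\in X_1$ and let $\rho$ be a reflection of $r$. Then:

**(∗)** Every column $m\notin\{j,l\}$ is opposed to $j$ in $r$, or to $l$ in $\rho$.

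Otherwise (S2), applied to $r$ and to $\rho$, would give both signs for $h_m(x)$.

*No row meets both $X_0$ and $X_1$.* Fix $y\in X_0$. Let $r_l$ and $\rho_l$ be the rows of colours $+1$ and $-1$ having $y$ in column $l$. By (S1), the literal of $r_l$ in column $j$ equals that of $\rho_j$ in column $l$. Write $l\rightsquigarrow j$ if this literal is in $X_1$. In that case (∗) applies to $r_l$ and $\rho_j$.

Suppose $l_0\rightsquigarrow j_0$. Since $n\ge9$, by (∗) and the symmetry between the colours we may assume that a set $I$ of four columns is opposed to $j_0$ in $r_{l_0}$. Then $l_0\rightsquigarrow j$ for all $j\in I$, and no two members of $I$ are opposed in $r_{l_0}$.

For distinct $j,m\in I$, (∗) shows that $m$ is opposed to $l_0$ in $\rho_j$. Hence $m\rightsquigarrow j$, and no two members of $I\setminus\{j\}$ are opposed in $\rho_j$. Now fix $l\in I$ and apply (∗) to each relation $l\rightsquigarrow j$ with $j\in I\setminus\{l\}$. The three members of $I\setminus\{l\}$ are then pairwise opposed in $r_l$, which is impossible.

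*A row $r$ with literals in $X_1$ has the same mate in all columns.* Suppose its $j$-mate and $l$-mate differ. By parity in (O), its reflection $\rho$ in these columns is unique, so the $j$-mate and $l$-mate of $\rho$ also differ. Thus no column is opposed to both $j$ and $l$ in $\rho$. Applying (∗) to both literals shows that every other column is opposed to $j$ or to $l$ in $r$.

So two columns $m,m'$ are opposed to the same one, say $j$. The $m$-mate and $l$-mate of $r$ differ, so by the same argument $m'$ is opposed to $m$ or to $l$. It is opposed to neither, a contradiction.

Thus $G$ is a direct sum of rate-1/2 designs $G_0$ and $G_1$ on $X_0$ and $X_1$, either of which may be empty. The columns of $G_0$ are unitary, so Lemma 3 applies to it. In $G_1$, replace each pair of mates $r,r'$ by $(r\pm r')/\sqrt2$. This gives a COD with the same parameters, to which §5.1 applies. Hence $\nu(n)\mid p$, proving part 1.

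### 5.3 Parts 2 and 3

Since $\nu(n)\le2^{(n+1)/2}$, part 1 gives the lower bound $\nu(n)$. With the construction in [1], this proves part 2.

Let $n=8s+1$, and let $G$ be a rate-1/2 COD with $p\le2\nu(n)$. Apply Proposition 5 and fix a literal $x$. Partition the columns into the pairs of $\pi_x$ and singletons. This gives $c\ge4s+1$ blocks.

For any pair and any other block, some move reverses $h$ on exactly those two blocks. So $h$ takes all $2^{c-1}$ values obtained from $h(x)$ by reversing an even number of blocks. If $c=4s+1$, then $c$ is odd, and conjugation, which negates $h$, gives $2^{c-1}$ further values. In all cases $p=N\ge2^{4s+1}=2\nu(n)$.

It remains to attain the bounds in part 3. Put $m=\lceil n/2\rceil$. If $4\nmid m$, use the $[2^m,2m,2^{m-1}]$ COD of [2], deleting a column if $n$ is odd.

If $4\mid m$, we need a $[2^{m-1},2m,2^{m-2}]$ COD. Here is a direct construction; compare [6]. Let $a_j$ be exterior multiplication by $e_j$ on $\Lambda(\mathbb C^m)$. In the standard basis, the $2m$ matrices $a_j,a_j^T$ are signed partial permutation matrices. Any two of them, $b$ and $c$, satisfy $b^Tc+cb^T=\delta_{bc}I$.

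The matrix $J=\prod_j(a_j+a_j^T)$ sends each basis vector $e_S$ to $\pm e_{S^c}$. Since $4\mid m$, it satisfies $J=J^T=J^{-1}$ and $JbJ=-b^T$. Let $v$ be the general even-degree vector with $\bar v=Jv$. Up to sign, its coordinates are the literals of $2^{m-2}$ variables. Transposing a scalar gives
$$v^Hb^Tcv=v^Tc^Tb\bar v=v^HJc^TbJv=v^Hcb^Tv.$$
Hence $(bv)^H(cv)=\frac12\delta_{bc}\|v\|^2=\delta_{bc}\sum|x_i|^2$. The $2m$ odd-degree vectors $bv$ are the columns of the required COD. ∎
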